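\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\kt}{K_t}
\newcommand{\ym}{\mathcal{YM}}
\newcommand{\Tet}{\mathrm{Tet}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{scholium}{Scholium}

\begin{document}

\title[Height functions and the Yang-Mills measure]{Height functions and the shadow world formula for the Yang-Mills measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the state-sum formula of Frohman and Kania-Bartoszy\'nska for the Yang-Mills measure on the Kauffman bracket skein algebra of a closed surface. The measure of a multicurve is written as a sum over height functions. A Jones-Wenzl idempotent acts on heights with trace $0$ or $1$, hence with rank $0$ or $1$, and the formula is deduced from this without fusion. Absolute convergence follows with no estimates of tetrahedral coefficients.
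\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket of a colored link can be computed by summing over colorings of the faces of a diagram. This is the shadow world formula of Kirillov and Reshetikhin \cite{KR}, which Turaev carried over to surfaces at roots of unity \cite{Tu}.

Let $F$ be a closed oriented surface of genus greater than one, and suppose that $|t|\neq 1$ or $t=\pm1$. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} constructed a trace $\ym$ on the skein algebra $\kt(F)$, the Yang-Mills measure. Frohman and Kania-Bartoszy\'nska then proved that it is given by the shadow world formula \cite[Theorem 1]{FK}. They show in three lemmas that every face may be punctured, choose cross-cuts through the edges and inside the faces, and fuse along each cross-cut. Convergence rests on estimates of tetrahedral coefficients from \cite{BFK}. Fusion also underlies the later proofs of shadow formulas by Costantino \cite{Co} in $S^3$ and by Carrega and Martelli \cite{CM} in connected sums of copies of $S^1\times S^2$. For classical Yang-Mills theory, face formulas go back to Witten \cite{Wi}, and L\'evy \cite{Le} has recently proved one for $U(N)$ by harmonic analysis.

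In this paper we derive the theorem of \cite{FK} from the fact that the rank of an idempotent matrix is its trace. We assign to a multicurve a weighted count of height functions on its complement. An edge of a diagram enters this count through an idempotent matrix, whose trace is $1$ if the colors along the edge are admissible and $0$ otherwise. Rank zero shows that the count is the Yang-Mills measure. Rank one shows that each coloring of the faces contributes a product of vertex weights. These weights do not depend on the surface, so they can be read off in a disk.

The argument needs no extra punctures, no fusion and no estimates of tetrahedral coefficients, and it treats faces of all topological types alike. Its only recoupling identity is the formula for a twisted vertex, which produces the gleams, as it does in \cite{FK}. The existence of the measure on a closed surface is not assumed; it comes out as a corollary.

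Two of the ingredients are borrowed from statistical mechanics. The weights of height functions and the rule for erasing a circle are those of the loop expansion of Pasquier \cite{Pa} and Kostov \cite{Ko1,Ko2}. Lemma \ref{rank} is the analogue for a half-line of Ocneanu's count of essential paths on a Dynkin diagram (see \cite{Zu}). Both are proved below. Our contribution is to derive the measure and its shadow formula from them.

Section \ref{skeins} fixes notation and recalls the definition of the measure. Section \ref{eval} proves the formula, and Section \ref{conv} proves that it converges absolutely.

\section{The skein algebra of a surface}\label{skeins}

\subsection{Preliminaries}
Surfaces are compact and oriented, $\mathbb N=\{0,1,2,\dots\}$, and $t$ is a nonzero complex number with $|t|\ne1$ or $t=\pm1$.

Define polynomials $S_n(z)$ by $S_{-1}=0$, $S_0=1$ and
\begin{equation}\label{cheb}
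zS_n=S_{n-1}+S_{n+1}.
\end{equation}
A triple $(a,k,b)$ in $\mathbb N$ is \emph{admissible} if $a+k+b$ is even and $|a-k|\le b\le a+k$. The product rule for these Chebyshev polynomials is
\begin{equation}\label{product}
S_kS_a=\sum_{b\,:\,(a,k,b)\ \mathrm{admissible}}S_b .
\end{equation}
Put $\Delta_n=S_n(-t^2-t^{-2})=(-1)^n[n+1]$, where $[n]=(t^{2n}-t^{-2n})/(t^2-t^{-2})$, and $[n]=n$ if $t=\pm1$. For our values of $t$, we have $\Delta_n\neq0$ for all $n\ge0$.

The Kauffman bracket skein algebra $\kt(\Sigma)$ of a surface $\Sigma$ is spanned by framed links in $\Sigma\times[0,1]$, drawn with the blackboard framing. At a crossing, call the two corners swept by turning the over-strand counterclockwise \emph{negative}, and the other two \emph{positive}. A crossing equals $t$ times the smoothing that joins the negative corners plus $t^{-1}$ times the other smoothing. As a vector space, $\kt(\Sigma)$ is spanned by the isotopy classes of multicurves, that is, of closed $1$-manifolds embedded in the interior of $\Sigma$. The only relation among them is that a circle bounding an empty disk may be replaced by the factor $\Delta_1$ \cite{Pr}.

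The Temperley-Lieb algebra $TL_k$ is defined in the same way from crossingless tangles in a rectangle, with $k$ endpoints on the bottom and $k$ on the top. It contains the Jones-Wenzl idempotent $P_k$. The closure of $P_k$ in an annulus is $S_k(z)$, where $z^m$ stands for $m$ parallel cores \cite[ch.\ 13]{Li}.

A \emph{colored diagram} is a graph in the interior of $\Sigma$ whose vertices are crossings or are trivalent, with a color $k_e\in\mathbb N$ on each edge $e$. Opposite edges at a crossing have the same color, and the colors at a trivalent vertex are admissible. An edge may be a circle with no vertex. The diagram represents the skein obtained by putting $P_{k_e}$ on each edge, a grid of crossings at each crossing, and the crossingless tangle with no returning arcs at each trivalent vertex \cite[ch.\ 4]{KL}.

In a disk, a diagram $\Gamma$ equals its bracket $\langle\Gamma\rangle$ times the empty skein. The bracket $\theta(a,b,c)$ of a planar theta graph is, up to sign, a ratio of products of quantum factorials \cite[ch.\ 9]{KL}, so it is nonzero. We write
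$\Tet\left(\begin{smallmatrix}a&b&e\\c&d&f\end{smallmatrix}\right)$
for the bracket of the planar tetrahedron whose vertices carry the triples $(a,b,f)$, $(c,d,f)$, $(a,d,e)$ and $(b,c,e)$.

Finally we recall the twist formula (\cite[ch.\ 9]{KL}, \cite[Fig.\ 14.14]{Li}). Suppose that edges colored $a$ and $b$ leave a trivalent vertex with third color $c$ and then cross once, enclosing a bigon. This diagram equals the untwisted vertex times $(\lambda^{ab}_c)^{\pm1}$, where the sign is that of the corner of the bigon at the crossing, and
\begin{equation}\label{twist}
\lambda^{ab}_c=(-1)^{(a+b-c)/2}\,t^{(a'+b'-c')/2},\qquad n'=n(n+2).
\end{equation}

\subsection{Yang-Mills measure}
The definitions are those of \cite{BFK,FK}. Let $\Sigma$ be connected, with nonempty boundary. The admissible edge colorings of a trivalent spine form a basis of $\kt(\Sigma)$. For an annulus the spine is the core, and for a disk the basis consists of the empty skein. The measure $\ym_\Sigma(\alpha)$ is the coefficient of the empty skein when $\alpha$ is written in this basis. In a disk it is the bracket.

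Let $F$ be closed of genus $g>1$. Remove an open disk to get $F'$, and let $\partial_n$ be a curve parallel to $\partial F'$, colored $n$. For a diagram $L$ in $F'$, drawn away from the boundary,
\begin{equation}\label{defym}
\ym_F(L)=\sum_{n=0}^\infty\Delta_n\,\ym_{F'}(L\cup\partial_n).
\end{equation}

\section{Evaluating the Yang-Mills measure of a colored framed link}\label{eval}

The \emph{faces} of a diagram are the components of its complement. Write $x_f$ for the Euler characteristic of the face $f$. In a link diagram, the \emph{gleam} $g_f$ is the sum of $\frac12$ for each positive corner of $f$ and $-\frac12$ for each negative one. Set $v(e)=0$ if the edge $e$ is a circle with no vertex, and $v(e)=1$ otherwise.

A \emph{coloring} $u$ of the faces assigns $u_f\in\mathbb N$ to each face. It is \emph{admissible} if $(a_e,k_e,b_e)$ is admissible for every edge $e$, where $a_e$ and $b_e$ are the colors on the two sides of $e$. At a crossing $v$, the over-strand has color $k_{v,o}$ and the under-strand has color $k_{v,u}$. The colors of the corners are $u_{v,1},\dots,u_{v,4}$ in clockwise order, with the over-strand between the first two. Thus corners $2$ and $4$ are positive. The numbering and the signs agree with the computation accompanying Figure 6 of \cite{FK}.

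\begin{theorem}[Frohman and Kania-Bartoszy\'nska]\label{main}
Let $L$ be a diagram of a colored framed link on a closed surface $F$ of genus $g>1$. If $|t|\neq1$ or $t=\pm1$, then
\begin{equation}\label{shadow}
\ym_F(L)=\sum_u(-1)^{\sum_fg_fu_f}\,t^{\sum_fg_fu_f(u_f+2)}\,
\frac{\prod_f\Delta_{u_f}^{x_f}\ \prod_v\Tet\begin{pmatrix}u_{v,1}&u_{v,2}&k_{v,u}\\u_{v,3}&u_{v,4}&k_{v,o}\end{pmatrix}}
{\prod_e\theta(a_e,b_e,k_e)^{v(e)}},
\end{equation}
where $u$ runs over the admissible colorings of the faces.
\end{theorem}

We sum the series according to the color of the punctured face. Proposition \ref{absolute} will show that the order does not matter.

\begin{proof}
The first step expresses $\ym_F(L)$ as a state sum with unspecified vertex weights, and the second identifies the weights.

Let $C$ be a properly embedded $1$-manifold in a surface $\Sigma$. It cuts $\Sigma$ into \emph{regions}. A \emph{height function} for $C$ assigns $h(R)\in\mathbb N$ to each region $R$, so that the heights on the two sides of each component of $C$ differ by exactly $1$. Its weight is
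\[
w(h)=\prod_R\Delta_{h(R)}^{\chi(R)} .
\]
Along an arc crossing $C$ transversely $k$ times, $h$ reads a \emph{path} $p=(p_0,\dots,p_k)$ in $\mathbb N$, with steps $\pm1$. Put $\Delta(p)=\Delta_{p_0}\cdots\Delta_{p_k}$. The weights obey two rules.

\smallskip
\noindent\emph{Cutting rule.} Cutting $\Sigma$ along a proper arc on which $h$ reads $p$ multiplies $w(h)$ by $\Delta(p)$, because cutting a region along an interval raises its Euler characteristic by one. Cutting along a circle that misses $C$ leaves $w(h)$ unchanged.

\smallskip
\noindent\emph{Circle rule.} Adding a small circle in a region of height $a$, and summing over the height inside it, multiplies $w(h)$ by $(\Delta_{a-1}+\Delta_{a+1})/\Delta_a=\Delta_1$.

\smallskip
Fix $a,k,b\in\mathbb N$. For a crossingless tangle $T\in TL_k$ define a square matrix, indexed by the $k$-step paths from $a$ to $b$, by
\[
M(T)_{pq}=\frac1{\Delta(q)}\sum_hw(h).
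\]
Here $h$ runs over the height functions for $T$ that read $p$ on the bottom of the rectangle and $q$ on the top, from left to right. By the circle rule $M$ extends linearly to $TL_k$. By the cutting rule $M(TT')=M(T)M(T')$, where $T'$ is stacked above $T$.

\begin{lemma}\label{rank}
The matrix $M(P_k)$ has trace $1$ and rank $1$ if $(a,k,b)$ is admissible, and is zero otherwise.
\end{lemma}

\begin{proof}
By the cutting rule, $\tr M(T)$ is the total weight of the height functions for the closure of $T$ in the annulus, with boundary heights $a$ and $b$. By the circle rule this is a linear function of the skein represented by the closure. For $z^m$ every region is an annulus, so every weight is $1$, and the total is the number of $m$-step paths from $a$ to $b$. By (\ref{cheb}), that is the coefficient of $S_b$ in $z^mS_a$. Hence $\tr M(P_k)$ is the coefficient of $S_b$ in $S_kS_a$, which is $1$ or $0$ as in (\ref{product}). Since $M(P_k)$ is idempotent, its rank equals its trace.
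\end{proof}

For each ordered admissible triple $(a,k,b)$ choose, once and for all, functions $\xi$ and $\eta$ on paths such that
\begin{equation}\label{split}
M(P_k)_{pq}=\xi(p)\,\eta(q).
\end{equation}

Let $\Gamma$ be a colored diagram in $\Sigma$, with its edges oriented in any way. A regular neighborhood $N$ of $\Gamma$ consists of a disk for each vertex, a band for each edge with $v(e)=1$, and an annulus for each other edge. Expand the idempotents in the bands and annuli, and smooth the crossings in the disks. This gives a finite sum $\Gamma=\sum_jc_jC_j$, where the $C_j$ are multicurves in $N$. For a coloring $u$ of the faces of $\Gamma$ put
\begin{equation}\label{defH}
H(\Gamma,u)=\sum_jc_j\sum_hw(h),
\end{equation}
where $h$ runs over the height functions for $C_j$ in $\Sigma$ that equal $u_f$ on $f\setminus N$ for every face $f$. Each height function for $C_j$ occurs for exactly one $u$.

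\begin{lemma}\label{factor}
If $u$ is not admissible then $H(\Gamma,u)=0$. Otherwise
\[
H(\Gamma,u)=\prod_f\Delta_{u_f}^{x_f}\prod_vW_v .
\]
The number $W_v$ depends only on the picture of $\Gamma$ near $v$, including the colors and orientations of the edges and the colors of the corners, up to orientation preserving homeomorphism.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along $\partial N$ and across both ends of each band. A height function on $\Sigma$ is a family of height functions on the pieces that agree along the cuts. Fix the paths $p_e$ and $q_e$, read from left to right at the start and at the end of each band. The rest of the sum (\ref{defH}) can then be carried out separately in each piece.

The cutting rule requires the factors $1/\Delta(p_e)$ and $1/\Delta(q_e)$. Assign the first to the disk where $e$ starts and the second to the band. Then a face contributes $\Delta_{u_f}^{x_f}$, a band contributes $M(P_{k_e})_{p_eq_e}$, and an annulus contributes $\tr M(P_{k_e})$. A disk contributes a number determined by its tangle and the paths on its boundary.

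If $u$ is not admissible, some band or annulus contributes $0$ by Lemma \ref{rank}. Otherwise each annulus contributes $1$ and each band contributes $\xi(p_e)\eta(q_e)$. Move these two factors to the disks at the two ends of the band. Each path now appears at only one disk, so the sum over the paths is a product of sums, one for each vertex. Let $W_v$ be the sum at $v$.
\end{proof}

Suppose that $\Sigma$ is connected and has boundary. For a multicurve $C$, let $Z(C)$ be the total weight of its finitely many height functions that vanish on $\partial\Sigma$. By the circle rule $Z$ is a linear functional on $\kt(\Sigma)$, and $Z(\emptyset)=1$. Its value on a colored diagram $\Gamma$ is the sum of $H(\Gamma,u)$ over the colorings that vanish on all faces meeting $\partial\Sigma$. Every face of a spine meets $\partial\Sigma$, and $(0,k,0)$ is admissible only for $k=0$. So by Lemma \ref{factor}, $Z$ vanishes on every spine with a nonzero color. Therefore $Z=\ym_\Sigma$, that is,
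\begin{equation}\label{bordered}
\ym_\Sigma(\Gamma)=\sum_{u\,:\,u=0\text{ on }\partial\Sigma}H(\Gamma,u).
\end{equation}

Apply this to $L\cup\partial_n$ in $F'$, and let $f_0$ be the punctured face of $L$. The collar between $\partial F'$ and $\partial_n$ has color $0$. Admissibility forces the color $n$ on the rest of $f_0$, whose Euler characteristic is $x_{f_0}-1$. The factor $\Delta_n$ in (\ref{defym}) restores the exponent $x_{f_0}$, so
\begin{equation}\label{closed}
\ym_F(L)=\sum_uH(L,u)=\sum_{u\ \mathrm{admissible}}\ \prod_f\Delta_{u_f}^{x_f}\prod_vW_v .
\end{equation}
This completes the first step.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,thick,every node/.style={font=\small}]
\begin{scope}
\draw (-1,-1) rectangle (1,1);
\draw[->] (-1,0)--(0.1,0);
\draw (0,0)--(1,0);
\node at (0,0.3) {$k_e$};
\node at (0,1.25) {$a_e$};
\node at (0,-1.3) {$b_e$};
\node at (-1.4,0) {$Y_e^-$};
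\node at (1.4,0) {$Y_e^+$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw (-1,-1) rectangle (1,1);
\draw (-1,0)--(1,0);
\draw (0,-1)--(0,-0.13) (0,0.13)--(0,1);
\node at (-0.5,0.25) {$k_o$};
\node at (0.3,-0.55) {$k_u$};
\node at (-1.3,-0.8) {$u_1$};
\node at (-1.3,0.8) {$u_2$};
\node at (1.3,0.8) {$u_3$};
\node at (1.3,-0.8) {$u_4$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw (-1,0.38)--(-1,-1)--(1,-1)--(1,0.38);
\draw (-1,0.62)--(-1,1)--(1,1)--(1,0.62);
\draw (0,-1)--(0,1);
\draw[rounded corners=4pt] (-1,0)--(-0.6,0)--(-0.6,0.5)--(-1.4,0.5)--(-1.4,1.5)--(1.4,1.5)--(1.4,0.5)--(0.6,0.5)--(0.6,0)--(1,0);
\node at (1.7,1.1) {$k_o$};
\node at (0.3,-0.55) {$k_u$};
\node at (-1.3,-0.8) {$u_1$};
\node at (-0.55,1.2) {$u_2$};
\node at (0.55,1.2) {$u_3$};
\node at (1.3,-0.8) {$u_4$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The wheel $O_e$, the wheel $O_v$, and $O_v$ after an isotopy}\label{wheels}
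\end{figure}

For the second step fix an admissible $u$. Copy a small neighborhood of a crossing $v$ into the interior of a disk. Add the boundary of this neighborhood to the diagram as a \emph{rim}, oriented counterclockwise, and give each arc of the rim the color of the face it borders. Call the result the \emph{wheel} $O_v$. The same construction at an interior point of an edge $e$ gives a wheel $O_e$, which is a theta graph (Figure \ref{wheels}).

We compute the brackets of the wheels from (\ref{bordered}). The outer face has color $0$, which forces each inner face to have the color of its rim arc, so there is a single term. Each inner face is a disk, and contributes $\Delta_a$ if its color is $a$. Absorb this factor into the weight of the vertex at which its rim arc starts. Let $Y_e^-$ and $Y_e^+$ be the resulting weights in $O_e$ at the start and at the end of the middle edge. If $e$ leaves $v$, the corresponding rim vertex of $O_v$ has the same picture as the vertex of weight $Y_e^+$. If $e$ enters $v$, it has the same picture as the vertex of weight $Y_e^-$. By Lemma \ref{factor},
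\[
\theta(a_e,b_e,k_e)=Y_e^+Y_e^-,\qquad
\langle O_v\rangle=W_v\prod_{e\text{ leaves }v}Y_e^+\prod_{e\text{ enters }v}Y_e^- .
\]
An edge with $v(e)=1$ leaves one vertex and enters one vertex. Hence
\begin{equation}\label{weights}
\prod_vW_v=\frac{\prod_v\langle O_v\rangle}{\prod_e\theta(a_e,b_e,k_e)^{v(e)}} .
\end{equation}

It remains to remove the crossing from $O_v$, which we do as in \cite{FK}. Drop $v$ from the subscripts, and lift the over-strand across the top of the rim, as in Figure \ref{wheels}. The result is a planar tetrahedron with two twisted vertices. The left bigon has a positive corner and the right one a negative corner, so
\[
\langle O_v\rangle=\frac{\lambda^{k_ou_2}_{u_1}}{\lambda^{k_ou_3}_{u_4}}\,
\Tet\begin{pmatrix}u_1&u_2&k_u\\u_3&u_4&k_o\end{pmatrix}.
\]
By (\ref{twist}) the ratio is
\[
(-1)^{(u_2+u_4-u_1-u_3)/2}\ t^{(u_2'+u_4'-u_1'-u_3')/2}.
\]
Summed over all crossings, the two exponents are $\sum_fg_fu_f$ and $\sum_fg_fu_f(u_f+2)$. Substituting in (\ref{weights}) and (\ref{closed}) gives (\ref{shadow}).
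\end{proof}

The second step applies to (\ref{bordered}) just as it does to (\ref{closed}). This recovers \cite[Theorem 2]{FK}.

\begin{scholium}
Formula (\ref{shadow}) holds on a connected surface with boundary, if the faces meeting the boundary are required to have color $0$. \qed
\end{scholium}

\section{Convergence}\label{conv}

The proof above identified the $n$-th term of (\ref{defym}) with the finite sum of the terms of (\ref{shadow}) having $u_{f_0}=n$. It made no use of convergence, which we now establish.

\begin{prop}\label{absolute}
For every multicurve $C$ on a closed surface $F$ of genus $g>1$, the sum of $|w(h)|$ over all height functions for $C$ is finite. Consequently the series (\ref{shadow}) converges absolutely.
\end{prop}

\begin{proof}
Let $C$ have $m$ components, and fix one region. At most $2^m$ height functions take the value $n$ there, and all their values are within $m$ of $n$. The ratios $|\Delta_{i+1}/\Delta_i|$ are nonzero and tend to $\max(|t|^2,|t|^{-2})$, so they are bounded above and away from zero. The Euler characteristics of the regions add up to $2-2g$. Hence each of these height functions satisfies $|w(h)|\le K|\Delta_n|^{2-2g}$, with $K$ independent of $n$. This bound is summable, since $g>1$ and $|\Delta_n|$ either equals $n+1$ or grows geometrically.

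The terms of (\ref{shadow}) are the numbers $H(L,u)$. By (\ref{defH}),
\[
\sum_u|H(L,u)|\le\sum_j|c_j|\sum_{h\text{ for }C_j}|w(h)|<\infty .\qedhere
\]
\end{proof}

We finish by recovering the existence of the measure, first proved in \cite{BFK}.

\begin{cor}
The series (\ref{defym}) defines a linear functional on $\kt(F)$ that does not depend on the removed disk. Its value on a multicurve $C$ is
\[
\ym_F(C)=\sum_h\prod_R\Delta_{h(R)}^{\chi(R)},
\]
where $h$ runs over all height functions for $C$.
\end{cor}

\begin{proof}
The formula is the first equality of (\ref{closed}), for the diagram $C$ with every component colored $1$. Its right side converges absolutely, depends only on the isotopy class of $C$ in $F$, and obeys the circle rule.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK} D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska, \emph{The Yang-Mills measure in the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{78} (2003), 1--17.

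\bibitem{CM} A. Carrega, B. Martelli, \emph{Shadows, ribbon surfaces, and quantum invariants}, Quantum Topol. \textbf{8} (2017), 249--294.

\bibitem{Co} F. Costantino, \emph{Integrality of Kauffman brackets of trivalent graphs}, Quantum Topol. \textbf{5} (2014), 143--184.

\bibitem{FK} C. Frohman, J. Kania-Bartoszy\'nska, \emph{Shadow world evaluation of the Yang-Mills measure}, Algebr. Geom. Topol. \textbf{4} (2004), 311--332.

\bibitem{KL} L. H. Kauffman, S. Lins, \emph{Temperley-Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Studies 134, Princeton University Press, 1994.

\bibitem{KR} A. N. Kirillov, N. Yu. Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 285--339.

\bibitem{Ko1} I. K. Kostov, \emph{Strings with discrete target space}, Nuclear Phys. B \textbf{376} (1992), 539--598.

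\bibitem{Ko2} I. K. Kostov, \emph{Solvable statistical models on a random lattice}, arXiv:hep-th/9509124.

\bibitem{Le} T. L\'evy, \emph{A combinatorial formula for Wilson loop expectations on compact surfaces}, arXiv:2603.08509.

\bibitem{Li} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Math. 175, Springer, 1997.

\bibitem{Pa} V. Pasquier, \emph{Two-dimensional critical systems labelled by Dynkin diagrams}, Nuclear Phys. B \textbf{285} (1987), 162--172.

\bibitem{Pr} J. H. Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. \textbf{16} (1999), 45--66.

\bibitem{Tu} V. G. Turaev, \emph{Shadow links and face models of statistical mechanics}, J. Differential Geom. \textbf{36} (1992), 35--74.

\bibitem{Wi} E. Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. \textbf{141} (1991), 153--209.

\bibitem{Zu} J.-B. Zuber, \emph{CFT, BCFT, ADE and all that}, arXiv:hep-th/0006151.

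\end{thebibliography}

\end{document}
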